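\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:2l}}
\newtheorem*{thmC}{Theorem~\ref{thm:129}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\Om}{\mathcal O}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\id}[1]{\mathfrak{#1}}

\begin{document}

\title{$\Q$-curves and the equation $x^4-dy^2=z^p$ for almost all positive $d$}
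\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pacetti and Villagra Torcomian studied the equation $x^4-dy^2=z^p$ for five positive values of $d$ by computing spaces of newforms. We give a criterion, satisfied by a density one set of square-free $d>1$, under which there are no non-trivial primitive solutions for large primes $p\equiv 1,3\pmod 8$. If $d\equiv 1\pmod 8$ or $d\equiv 14\pmod{16}$, no congruence on $p$ is needed. If $d$ is even or $d\equiv5\pmod 8$, the criterion is also necessary. For $d=129$ we lower their bound $p>900$ to $p>43$.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Darmon and Granville \cite{DG}, a generalized Fermat equation has finitely many primitive solutions when the reciprocals of its exponents add up to less than one. Much less is known when one exponent varies, and most results treat a single equation at a time. This article concerns the family
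\begin{equation}\label{eq:main}
x^4-dy^2=z^p,
\end{equation}
where $d$ is square-free and $p$ is prime. An integer solution $(a,b,c)$ is \emph{primitive} if $a$, $db$ and $c$ are pairwise coprime, and \emph{non-trivial} if $abc\neq0$.

A solution gives a $\Q$-curve over $K=\Q(\sqrt d)$. This was used for particular negative values of $d$ in \cite{Ell,DJ,PV1}. In \cite{GPV} the equation is solved for large $p$ when $-d\equiv3\pmod 8$ is a prime and the class number of $K$ is prime to $3$. Positive values were considered by Pacetti and Villagra Torcomian in \cite{PV2}. They solve \eqref{eq:main} for $d\in\{6,10,11,19,129\}$ and the primes $p>19$ with $p\equiv1,3\pmod8$, with one or two exceptions for each $d$. For $d=129$ they also solve it for all $p>900$. Each case needs a computation of newforms, and for some values, such as $d=14$, their elimination fails.

Our aim is to treat all $d$ at once. Call a square-free integer $d>1$ \emph{obstructed} if one of the equations
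\begin{align}
x^4-dy^2&=\pm1,\label{eq:O1}\\
4x^4-dy^2&=1,\label{eq:O2}\\
x^4-dy^2&=\pm2^k\qquad(x\text{ odd},\ k\ge9)\label{eq:O3}
\end{align}
has a solution in positive integers. We deal with two problems:
\begin{itemize}
\item Show, without computing any newform, that if $d$ is unobstructed and $p$ is large, then only forms with complex multiplication by $\Q(\sqrt{-2})$ can be attached to a solution.
\item Discard those forms when $p$ is inert in $\Q(\sqrt{-2})$. The method of \cite{Ell,LF2,PV2} requires $2$ to split in $K$ (see \cite[Proposition 4.1]{PV2}). We give another one, which also covers $d\equiv14\pmod{16}$ and has small explicit constants.
\end{itemize}

Section~\ref{sec:review} recalls what we need from \cite{PV2}, and Section~\ref{sec:two} computes some conductors at $2$. The first problem is solved in Section~\ref{sec:survive} and the second in Section~\ref{sec:cartan}. Section~\ref{sec:examples} contains the applications, which are the following.

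\begin{thmA}
Let $d>1$ be square-free and unobstructed. There is an effective constant $M_d$, with $\log M_d\ll d^2(\log d)^2$, such that \eqref{eq:main} has no non-trivial primitive solutions for any prime $p>M_d$, provided that
\[
p\equiv1,3\pmod 8,\quad\text{or}\quad d\equiv1\pmod 8,\quad\text{or}\quad d\equiv14\pmod{16}.
\]
The obstructed values of $d$ have density zero.
\end{thmA}

So all large exponents are covered for one quarter of the square-free $d$, and half of them for almost all the others. A solution of \eqref{eq:O1} solves \eqref{eq:main} for every odd $p$. Equation \eqref{eq:O2} forces $d\equiv3\pmod4$, and \eqref{eq:O3} forces $d\equiv1\pmod 8$. Hence for $d$ even or $d\equiv5\pmod8$ it is necessary that $d$ be unobstructed.

\begin{thmB}
Let $\ell\equiv7\pmod 8$ be a prime. The equation $x^4-2\ell y^2=z^p$ has no non-trivial primitive solutions for any prime $p>M_{2\ell}$.
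\end{thmB}

\begin{thmC}
The equation $x^4-129y^2=z^p$ has no non-trivial primitive solutions for any prime $p>43$.
\end{thmC}

The last theorem uses the newform computations of \cite{PV2}; the other two use none. We do not remove the congruence on $p$ for the remaining classes of $d$, which contain $6,10,11$ and $19$ (see Remark~\ref{rem:limit}).

\section{The modular method over real quadratic fields}\label{sec:review}

From now on $d>1$ is square-free and has a prime factor larger than $3$; the omitted values $2,3,6$ are obstructed. The prime $p\ge11$ does not divide $d$. We put $F=\Q(\sqrt{-2})$, and write $\delta_K,\delta_F$ for the quadratic characters of $K$ and $F$. If $E'$ is an elliptic curve over $K$, then $E'^*$ denotes the twist by $-2$ of its Galois conjugate.

For $s\in\Q\sqrt d$ consider the curve
\begin{equation}\label{eq:Es}
E_s:y^2=x^3+4x^2+2(1+s)x,\qquad \Delta=2^9(1+s)^2(1-s),\qquad j=\frac{2^6(5-3s)^3}{(1+s)^2(1-s)}.
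\end{equation}
The Frey curve of a non-trivial primitive solution $(a,b,c)$ is
\[
E:y^2=x^3+4ax^2+2(a^2+b\sqrt d)x,
\]
the twist by $a$ of $E_s$ for $s=b\sqrt d/a^2$. Its quotient by $(0,0)$ is $E^*$. It has good reduction at the odd primes not dividing $c$. An odd prime dividing $c$ splits in $K$, and above it $E$ has multiplicative reduction with $p\mid v(j)$.

We use the following facts from \cite[Section 1, Theorems 2.1 and 3.2]{PV2}. There are a Dirichlet character $\varepsilon$ modulo $4d$ with $\varepsilon^4=1$, and a character $\chi$ of $\Gal_K$ unramified outside $2d$. They depend only on $d$, and on $\Gal_K$ they satisfy $\chi^2=\varepsilon$ and ${}^\sigma\chi=\chi\delta_F$ for $\sigma\notin\Gal_K$. The representation $\rho_{E,p}\otimes\chi$ is the restriction of $\rho_{f}$, for a newform $f$ of weight $2$ and Nebentypus $\varepsilon$. If $\overline\rho_f$ is absolutely irreducible, then level lowering gives
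\begin{equation}\label{eq:g}
\overline\rho_f\simeq\overline\rho_g\quad\text{for a newform } g\in S_2(N,\varepsilon)\text{ with } N\mid 2^9d^2.
\end{equation}

Let $\mu:E'^*\to E'$ be a $K$-isogeny of degree $n$. Regard it as an isogeny over $KF$ from the conjugate of $E'$ to $E'$. For $\sigma\in\Gal_\Q$ define an automorphism $r(\sigma)$ of $V_p(E')$ by $r(\sigma)=\sigma$ if $\sigma\in\Gal_K$, and $r(\sigma)=\mu\circ\sigma$ otherwise.

\begin{lemma}\label{lem:r}
\begin{enumerate}
\item If $\rho$ extends $\rho_{E',p}\otimes\chi$ to $\Gal_\Q$, then each $\rho(\sigma)$ is a scalar multiple of $r(\sigma)$.
\item Suppose that $E'$ has good reduction at a place above $\ell\ne p$. Let $\sigma$ fix this place and act on its residue field as $x\mapsto x^{\ell^i}$, with $i\in\{0,1\}$. Then $\det r(\sigma)$ is $\ell^i$ if $\sigma\in\Gal_K$, and $n\ell^i$ otherwise. The trace is an integer $t$ with $t^2\le4\det r(\sigma)$.
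\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma\notin\Gal_K$ and $\tau\in\Gal_K$, both $r(\sigma)$ and $\rho(\sigma)$ conjugate $\rho_{E',p}(\tau)$ to $\delta_F(\tau)\rho_{E',p}(\sigma\tau\sigma^{-1})$. Since $K$ is real, $\rho_{E',p}$ is absolutely irreducible, and (1) follows from Schur's lemma. In (2), $\sigma$ induces on the reduced curves the Frobenius isogeny of degree $\ell^i$. So $r(\sigma)$ comes from an endomorphism of the reduction of $E'$ of the stated degree.
\end{proof}

For the Frey curve we have $n=2$, and $r$ reduces to a representation $\overline r:\Gal_\Q\to\PGL(E[p])$. Ellenberg's results on its image were extended to the primes above $2$ and $3$ by Le Fourn.

\begin{thm}[\cite{LF1}, Borel and split Cartan cases]\label{thm:LF}
There is an absolute effective constant $p_0\ge 11$ with the following property. If $p>p_0$ and the image of $\overline r$ lies in a Borel subgroup or in the normalizer of a split Cartan subgroup, then $j(E)$ is an algebraic integer.
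\end{thm}

\begin{lemma}\label{lem:CM}
Suppose that \eqref{eq:g} holds and that $g$ has complex multiplication by $F$. Then $\overline r(\Gal_F)$ is a Cartan subgroup of $\PGL_2(\F_p)$. It is split if $p\equiv1,3\pmod8$, and non-split otherwise.
\end{lemma}

\begin{proof}
The restriction of $\overline\rho_g$ to $\Gal_F$ is a sum of two characters, so $\overline r(\Gal_F)$ is cyclic of order prime to $p$. It therefore lies in a Cartan subgroup. As $g$ has weight $2$ and level prime to $p$, the image of inertia at $p$ already has order $p-\delta_F(p)$.
\end{proof}

\section{The conductor at the primes above $2$}\label{sec:two}

Let $\id p\mid2$ be a prime of $K$ with normalized valuation $v$, and put $e=v(2)$. We say that $s\in\Q\sqrt d$ is \emph{balanced} if $v(1+s)=v(1-s)$. This holds unless $2$ splits and $v(s)=0$. In that case the two valuations are $1$ and $k-1$, where $k=v(1-s^2)\ge3$, and we may choose $\id p$ with $v(1+s)=1$.

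\begin{lemma}\label{lem:two}
Let $\id f$ be the conductor exponent at $\id p$ of a quadratic twist of $E_s$.
\begin{enumerate}
\item Let $s$ be balanced and $n=v(1+s)$. Then $v(j)>0$. If $n+e$ is odd then $\id f=6e+2$, and otherwise $\id f\le6e$.
\item Let $s$ be unbalanced, with $v(1+s)=1$. Then $v(j)=8-k$, and $\id f\le7$ if $k\le8$.
\end{enumerate}
\end{lemma}

\begin{proof}
A quadratic character of $K_{\id p}$ has conductor exponent at most $2e+1$. So twisting replaces $\id f$ by a number at most $\max(\id f,4e+2)$. As $4e+2\le6e$, it is enough to treat one twist over $K_{\id p}$.

(1) We have $n\le e$, because $(1+s)+(1-s)=2$. Then $5-3s=8-3(1+s)$ has valuation $n$, and $v(j)=6e$. The twist by $\lambda$ is $y^2=x^3+4\lambda x^2+\beta x$ with $\beta=2\lambda^2(1+s)$. Choose $\lambda$ so that $v(\beta)\in\{0,1\}$. Then $v(4\lambda)>0$, $v(\beta)\equiv n+e\pmod2$ and $v(\Delta)=6e+3v(\beta)$. If $v(\beta)=0$ we get $\id f\le6e$. If $v(\beta)=1$, Tate's algorithm gives type III, and Ogg's formula gives $\id f=v(\Delta)-1=6e+2$.

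(2) The value of $v(j)$ follows from \eqref{eq:Es}. Put $u=(1-s)/2$, of valuation $k-2$. The twist by $1/2$ has the model
\[
y^2+2xy=x^3-2x^2-ux+u,\qquad v(\Delta)=k+4 .
\]
This settles $k=3$. If $k=4$ the reduction is additive and not of type II, so $\id f\le v(\Delta)-1=7$. If $5\le k\le7$, Tate's algorithm goes beyond type IV, so there are at least five components and $\id f\le k$. If $k=8$ then $j$ is a unit, and some quadratic twist has good reduction.
\end{proof}

\begin{remark}\label{rem:frey}
Consider the Frey curve. If $c$ is odd, then $s$ is balanced and $n=-2v(a)$ is even. If $c$ is even, then $d\equiv1\pmod8$ and $s$ is unbalanced with $k=pv_2(c)$. In this case $v(j)=8-k$ is negative and prime to $p$, so inertia at $\id p$ acts on $E[p]$ with an element of order $p$. In particular $j(E)$ is not integral when $|c|>1$.
\end{remark}

\section{The newforms that survive for large exponents}\label{sec:survive}

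Put $B=(2^{13}d^4)^2$ and $D=\dim S_2(2^9d^2,\varepsilon)$, and define
\[
M_d=\max\{p_0,\,(2B)^{16D+1}\}.
\]
Since $D\ll d^2\log d$, we have $\log M_d\ll d^2(\log d)^2$.

\begin{thm}\label{thm:survive}
Let $d$ be unobstructed, let $p>M_d$, and let $(a,b,c)$ be a non-trivial primitive solution of \eqref{eq:main}. Then \eqref{eq:g} holds, and $g$ has complex multiplication by $F$.
\end{thm}

The idea of carrying inner twists across a congruence with a large modulus comes from \cite{GPV}. The effective use of Sturm's bound follows Kraus \cite{Kra}, and the reduction to degree $2$ in Step 3 follows Elkies \cite{Elk}.

\begin{proof}
As \eqref{eq:O1} has no solution, $|c|>1$. By Remark~\ref{rem:frey} and Theorem~\ref{thm:LF}, $\overline r$ fixes no line of $E[p]$. The eigenlines of complex conjugation are defined over $\F_p$, so $\overline\rho_f$ is absolutely irreducible and $g$ exists. By Clifford's theorem, $E[p]$ is a semisimple $\Gal_K$-module.

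\medskip
\noindent{\bf Step 1: the inner twists of $g$.} Let $\tau\in\Gal_\Q$ act on the $8$th roots of unity by the power $2i+1$. Then $\chi^\tau=\chi\varepsilon^i$. So $\rho_{f^\tau}$ and $\rho_f\otimes\varepsilon^i$ agree on $\Gal_K$, and
\[
f^\tau=f\otimes\mu_\tau,\qquad \mu_\tau\in\{\varepsilon^i,\varepsilon^i\delta_K\}.
\]
Thus $f$ has at most $8$ conjugates. Since $g$ has at most $2D$, their coefficients generate a field of degree at most $16D$.

Let $\ell\le B$ be a prime not dividing $2d$. Modulo a prime above $p$, the number $a_\ell(g)$ is congruent to $a_\ell(f)$ if $\ell\nmid c$, and to $(\ell+1)a_\ell(f)$ if $\ell\mid c$. In the second case $a_\ell(f)$ is a root of unity. In both cases all conjugates of the difference have absolute value at most $2B$. Its norm is then smaller than $p$, so it is zero. Since $|a_\ell(g)|\le2\sqrt\ell$, we conclude that
\begin{equation}\label{eq:equal}
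\ell\nmid c\quad\text{and}\quad a_\ell(g)=a_\ell(f)\qquad\text{for all primes }\ell\le B,\ \ell\nmid2d .
\end{equation}
The series $\sum a_n(g)^\tau q^n$ and $\sum\mu_\tau(n)a_n(g)q^n$, summed over $n$ prime to $2d$, belong to $S_2(2^{13}d^4,\varepsilon^\tau)$. By \eqref{eq:equal} they agree up to order $B$, which exceeds Sturm's bound. Hence $g^\tau=g\otimes\mu_\tau$.

A newform of weight $2$ is never its own twist by the character of a real quadratic field \cite{Rib}. So $\rho_g|_{\Gal_K}$ is absolutely irreducible. Applying Sturm's bound to $g$ and $g\otimes\delta_K$, we also find an odd prime $\ell_0\le B$, inert in $K$, with $a_{\ell_0}(g)\ne0$.

\medskip
\noindent{\bf Step 2: an elliptic curve.} Let $W=\rho_g|_{\Gal_K}\otimes\chi^{-1}$. Let $L$ be generated by the coefficients of $g$ and the values of $\chi$, and put $l=[L:\Q]$. Up to isogeny, the integers of $L$ act on a power of $A_g$ of dimension $l$. Let $A/K$ be its twist by $\chi^{-1}$. Since $\mu_\tau=\chi^\tau/\chi$ on $\Gal_K$, Step 1 gives $V_p(A)\otimes\Qb_p\simeq W^{l}$. By Faltings' theorem, $\End_K(A)\otimes\Q$ is central simple of dimension $l^2$. It acts on $H_1(A(\mathbb R)^0,\Q)$, which has dimension $l$, so it is a matrix algebra over $\Q$. Therefore $A$ is isogenous to a power of an elliptic curve $E'/K$ with $\rho_{E',p}\simeq W$ and $\End_K(E')=\Z$. The semisimplification of $E'[p]$ is $E[p]$.

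The curve $E'$ has good reduction outside $2d$. Let $\id l$ lie above an odd prime $\ell\mid d$, so that $E$ has good reduction at $\id l$. If $E'$ had additive reduction there, the semisimplification of $E'[p]$ would be ramified. If it had multiplicative reduction, then $a_{\id l}(E)\equiv\pm(\ell+1)\pmod p$, against Hasse's bound. So $E'$ has good reduction outside $2$.

\medskip
\noindent{\bf Step 3: up to isogeny, $E'$ is a twist of some $E_{s'}$.} Since $W\otimes\chi$ extends to $\Gal_\Q$, the curves $E'$ and $E'^*$ are isogenous over $K$. Let $\phi$ generate $\Hom_K(E',E'^*)$. It is cyclic, of degree $n$ say, and $\phi^*=\pm\widehat\phi$. By \eqref{eq:equal}, the quantity $\tr^2/\det$ takes the same non-zero value for $\rho_f$ and $\rho_g$ at a Frobenius element of $\ell_0$. Lemma~\ref{lem:r} turns this into $t^2/(2\ell_0)=t'^2/(n\ell_0)$ with non-zero integers $t,t'$. So $n=2u^2$ for an integer $u$.

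Let $E''$ be the quotient of $E'$ by the subgroup of order $u$ of $\ker\phi$. From $\phi^*=\pm\widehat\phi$ we see that $E''^*$ is the quotient of $E'$ by the subgroup of order $2u$. Replacing $E'$ by $E''$, we may assume $n=2$.

Write $E':y^2=x^3+\alpha x^2+\beta x$, with $\ker\phi$ generated by $(0,0)$. The quotient is $y^2=x^3-2\alpha x^2+(\alpha^2-4\beta)x$. Its isomorphism with $E'^*$ preserves $(0,0)$, again because $\phi^*=\pm\widehat\phi$. So for some $\lambda\in K^\times$,
\[
\overline\alpha=\lambda^2\alpha,\qquad 4\overline\beta=\lambda^4(\alpha^2-4\beta),
\]
where the bar is the conjugation of $K$. Suppose that $\alpha=0$. Then $\overline\beta/\beta=-\lambda^4$ and $\lambda\overline\lambda=\pm1$. At an odd ramified prime $\id l$ we get $\lambda^4\equiv(\lambda\overline\lambda)^2=1$. Good reduction gives $4\mid v_{\id l}(\beta)$, so $\overline\beta/\beta\equiv1\pmod{\id l}$, a contradiction. Hence $\alpha\neq0$. The two relations show that $s'=8\beta/\alpha^2-1$ satisfies $\overline{s'}=-s'$, and $E'$ is the twist of $E_{s'}$ by $\alpha/4$.

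\medskip
\noindent{\bf Step 4: $s'=0$.} Suppose not, and write $s'=y\sqrt d/X$ with coprime integers $X>0$ and $y\ne0$. Let $\id l$ be an odd prime of $K$. Since $j(E')$ is integral at $\id l$, formula \eqref{eq:Es} gives $v_{\id l}(1\pm s')\le0$. If $v_{\id l}(s')<0$, then $v_{\id l}(\Delta(E_{s'}))=3v_{\id l}(s')$ must be divisible by $6$, so $v_{\id l}(s')$ is even. Thus every odd prime dividing $X$ is prime to $d$ and occurs in $X$ to an even power. It follows that
\[
X\in\{x^2,2x^2\},\qquad X^2-dy^2=\pm2^k
\]
for some $x\ge1$ and $k\ge0$. If $s'$ is unbalanced then $X$ is odd, and $k\le 8$ because \eqref{eq:O3} has no solution. So by Lemma~\ref{lem:two}, $E'$ always has potentially good reduction at some prime above $2$. Being isogenous over $\Qb$ to its conjugate, it has potentially good reduction at all of them. Remark~\ref{rem:frey} now shows that $c$ is odd.

The curves $E$ and $E'$ have the same Swan conductor at each $\id p\mid 2$. So one has conductor exponent $6e+2$ exactly when the other does. If $s'$ were unbalanced, then $e=1$, and Lemma~\ref{lem:two} would give exponent $8$ for $E$ and at most $7$ for $E'$. Hence $s'$ is balanced, and the same lemma shows that
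\[
n'=v(1+s')=e\left(k/2-v_2(X)\right)
\]
is even. There are four cases.
\begin{itemize}
\item $X$ is odd and $k=0$. This is a solution of \eqref{eq:O1}.
\item $X$ is odd and $k>0$. Then $d$ and $y$ are odd, and $d\not\equiv1\pmod8$ as $s'$ is balanced. So $(e,k)$ is $(2,1)$ or $(1,2)$, and $n'=1$.
\item $X$ and $d$ are even. Then $(e,k)=(2,1)$ and $n'$ is odd.
\item $X$ is even and $d$ is odd. Then $k=0$. If $X=x^2$ we get a solution of \eqref{eq:O1}. If $X=2x^2$, the parity of $n'$ forces $e=2$. So $d\equiv3\pmod4$, and we get a solution of \eqref{eq:O2}.
\end{itemize}
Each case is impossible, so $s'=0$.

Thus $j(E')=8000$, and $E'$ has complex multiplication by $\Z[\sqrt{-2}]$. For $\sigma\in\Gal_F$ the map $r(\sigma)$ attached to $E'$ commutes with $\sqrt{-2}$. By Lemma~\ref{lem:r}, $\rho_g|_{\Gal_F}$ is reducible, so $g$ has complex multiplication by $F$.
\end{proof}

\section{The non-split Cartan case}\label{sec:cartan}

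In this section $p\equiv5,7\pmod8$, and $d\equiv1\pmod8$ or $d\equiv14\pmod{16}$. The condition on $d$ says that the prime of $F$ above $2$ splits in $KF$. Let $m$ be the odd part of $d$, so that $m\equiv\pm1\pmod 8$, and put
\[
h=\prod_{\ell\mid m}\left(\ell-\delta_F(\ell)\right).
\]

\begin{thm}\label{thm:cartan}
Suppose that $p^2>4m$ and $(p+1)(p+3)>24h$. Let $(a,b,c)$ be a non-trivial primitive solution of \eqref{eq:main} such that $\overline r(\Gal_F)$ lies in a non-split Cartan subgroup. Then $c=\pm1$.
\end{thm}

We keep these hypotheses for the rest of the section. The proof is a form of Mazur's method, which was applied to non-split Cartan curves by Darmon and Merel \cite{DM} and by Ellenberg \cite{Ell}. Following Studnia \cite{Stu}, we use full level $p$ structure, integration on a residue disc, and Waldspurger's formula, the last in the manner of Gross \cite{Gro}. As he points out, the first Fourier coefficient at a cusp involves a character sum which need not be a unit at a given prime $q$. We avoid his exceptional primes by choosing the newform after $q$. One counting argument then gives both a unit coefficient and a non-zero $L$-value.

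Let $\HH$ be the rational Hamilton quaternions and $\Om$ the Hurwitz order, which has class number one and $24$ units. Embed $F$ by $\sqrt{-2}\mapsto \mathbf i+\mathbf j$, and fix $\Om\otimes\Z_p\simeq M_2(\Z_p)$. Let $G=\PGL_2(\F_p)$, and let $C\subset G$ be the image of $(\Om_F/p)^\times$. It is cyclic of order $p+1$, and its element of order two is $\sqrt{-2}$. Choose a basis $\iota$ of $E[p]$ in which $\overline r(\Gal_F)\subset C$.

Let $\vartheta:\Gal_F\to C$ send the Frobenius at a prime $(\alpha)$ to $\alpha$. It is unramified outside $p$, and it gives the projective action on $E_0[p]$. Let $\eta=\delta_K|_{\Gal_F}$, and write $\eta(\sigma)=(-1)^{i(\sigma)}$.

\begin{lemma}\label{lem:char}
No prime factor of $c$ divides $\#G$. For a suitable choice of $\iota$,
\[
\overline r(\sigma)=\vartheta(\sigma)\sqrt{-2}^{\,i(\sigma)}\qquad\text{for all }\sigma\in\Gal_F.
\]
\end{lemma}

\begin{proof}
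The image of $\overline r$ has order prime to $p$, so $c$ is odd by Remark~\ref{rem:frey}. An element of $(\Om_F/p)^\times$ with eigenvalues in $\F_p$ is scalar. This excludes ordinary or multiplicative reduction above $p$, so $p\nmid c$. If $q\mid c$, the square of a Frobenius element at $q$ has eigenvalues $1$ and $q^2$. Hence $q\equiv\pm1\pmod p$, and $q\ge2p-1$ does not divide $p(p^2-1)$.

Let $\nu=\overline r/\vartheta:\Gal_F\to C$. Both $E$ and $E_0$ are supersingular above $p$, so inertia acts through the fundamental characters of level two \cite[\S1.11]{Ser}. After changing $\iota$ by an element of the normalizer of $C$, the character $\nu$ is unramified at $p$. It is unramified at the other primes not dividing $2d$, where inertia is unipotent.

At an odd prime dividing $d$, inertia has image of order at most two. The order is exactly two: by Lemma~\ref{lem:r}, an inertia element outside $\Gal_K$ has $\tr^2-4\det\in\{-8,-7,-4\}$, which is non-zero modulo $p$.

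The inertia group of $F$ at $2$ lies in $\Gal_K$, so its image embeds in $A_4$. By class field theory this image is a cyclic $2$-group, so it has order at most two. Since $F$ has class number one, $\nu^2=1$. Viewing $\nu$ as a character with values $\pm1$, we find that $\nu\eta$ is unramified outside $2$.

Let $\sigma\in\Gal_F$ be a Frobenius element at either prime $(1\pm\sqrt{-2})$ above $3$. The quantity $3\tr^2/\det$ equals $4$ at $\vartheta(\sigma)$ and $8$ at $\vartheta(\sigma)\sqrt{-2}$. As $3\nmid c$, Lemma~\ref{lem:r} shows that at $\overline r(\sigma)$ it equals $t^2$ if $\eta(\sigma)=1$, and $t^2/2$ otherwise, with $|t|\le4$. So $\nu(\sigma)\ne\eta(\sigma)$ would give $t^2\equiv8\pmod p$, which is impossible for $p\ge11$. Thus $\nu\eta$ is trivial at both primes above $3$. The quadratic extensions of $F$ unramified outside $2$ are $F(\sqrt u)$ with $u\in\{-1,\pm\sqrt{-2}\}$, and each such $u$ is congruent to $-1$ modulo one of these primes. Hence $\nu=\eta$.
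\end{proof}

\begin{lemma}\label{lem:count}
Let $S$ be a non-empty subset of a coset of $\PSL_2(\F_p)$ in $G$, with $2\#S<(p+1)(p+3)$. There are $x\in S$ and a subgroup $U'$ of order $p$ such that $\#(U'x\cap S)\le2$.
\end{lemma}

\begin{proof}
This is an instance of the expander mixing lemma. Let $\Lambda=\sum_{U'}\sum_{u\in U'}u$, where $U'$ runs over the $p+1$ subgroups of order $p$. It is central in $\mathbb C[G]$, and it acts on an irreducible representation $V$ by $p(p+1)\dim V^{U'}/\dim V$. This is $p(p+1)$ for the two characters of $G$. It is $2p$, $p+1$ and $0$ for the principal series, Steinberg and cuspidal representations. The projection of $1_S$ to the span of the two characters has squared norm $2(\#S)^2/\#G$. If the lemma were false, then
\[
3(p+1)\#S\le\langle\Lambda1_S,1_S\rangle\le2p\,\#S+(p^2-p)\frac{2(\#S)^2}{p(p^2-1)},
\]
that is, $(p+1)(p+3)\le2\#S$.
\end{proof}

Let $q\nmid\#G$ be a prime, and fix embeddings of $\Qb$ in $\mathbb C$ and $\Qb_q$. Reduction $V\mapsto\overline V$ is a bijection between the irreducible representations of $G$ over $\Qb$ and over $\overline\F_q$. For a character $\psi$ of a subgroup of $G$, let $e_\psi$ be its idempotent.

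For a character $\xi$ of $C$, define a ring class character $\Psi_\xi$ of $\widehat F^\times=F^\times\widehat\Om_F^\times$ by
\[
\Psi_\xi(t)=\left(\frac{N_{F/\Q}(t)}{m}\right)\xi(t_p),\qquad t\in\widehat\Om_F^\times .
\]
Up to inversion it corresponds to $\eta\cdot(\xi\circ\vartheta)$. Since $m\equiv\pm1\pmod8$, its component at $2$ takes the value $\xi(\sqrt{-2})$ at $\sqrt{-2}$.

\begin{prop}\label{prop:form}
Let $\psi$ be a non-trivial character of a subgroup $U\subset G$ of order $p$. There are a character $\xi$ of $C$, an irreducible representation $V$ of $G$, and a newform $f'$ of weight $2$ and trivial Nebentypus, with automorphic representation $\pi$, such that:
\begin{enumerate}
\item $e_\psi e_\xi\overline V\ne0$;
\item the level of $f'$ is twice a power of $p$, $a_2(f')=\xi(\sqrt{-2})$, and $V$ occurs in $\pi_p^{1+pM_2(\Z_p)}$;
\item $L(f'/F,\Psi_\xi,1)\ne0$.
\end{enumerate}
\end{prop}

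\begin{proof}
For $\ell\mid m$ identify $\Om_\ell$ with $\End_{\Z_\ell}(\Om_{F,\ell})$, and choose $\varpi_\ell\in\Om_\ell$ with image $\Z_\ell+\ell\Om_{F,\ell}$. Put $\varpi_\ell=1$ for $\ell\nmid m$. For $t\in\widehat\Om_F^\times$ the right ideal $t\varpi\widehat\Om$ has norm $m$. These ideals are in bijection with $(\Om_F/m)^\times/(\Z/m)^\times$, which has order $h$. Up to sign they have $12h$ generators $\alpha\in\Om$ in all. To a generator of $t\varpi\widehat\Om$ attach the sign $\operatorname{sg}(\alpha)=\left(\frac{N_{F/\Q}(t)}{m}\right)$.

If two generators $\alpha,\beta$ have the same image in $G$, comparing norms gives $\alpha\equiv\pm\beta\pmod p$. The norm of $\alpha\mp\beta$ is at most $4m<p^2$, so $\alpha=\pm\beta$. The generators therefore form a set $S\subset G$ with $12h$ elements, all of determinant $m$. Put
\[
\Theta=\sum_{\alpha\in S}\operatorname{sg}(\alpha)\,\alpha\in\Z[G].
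\]
Take $x$ and $U'$ as in Lemma~\ref{lem:count}. The group $C$ permutes the subgroups of order $p$ transitively, so $U'=\gamma^{-1}U\gamma$ with $\gamma\in C$. The coefficient of $\gamma x$ in $p\,e_\psi\gamma\Theta$ is $\pm1$ or $\pm1\pm\zeta$, with $\zeta$ a primitive $p$-th root of unity. It is therefore a unit at $q$. Since $\gamma=\sum_\xi\xi(\gamma)e_\xi$, some $e_\psi e_\xi\Theta$ is non-zero in the semisimple algebra $\overline\F_q[G]$. It is then non-zero on some $\overline V$. This gives (1), and shows that $e_\xi\Theta V\ne0$.

Choose $v\in V$ and a linear form $\lambda$ with $\lambda(e_\xi\Theta v)\neq0$. As $\Theta$ is right invariant under $\Om^\times$, we may take $v$ fixed by $\Om^\times$. Then $\varphi(x)=\lambda(x^{-1}v)$ is a function on $\Om^\times\backslash G$. Because $\widehat\HH^\times=\HH^\times\widehat\Om^\times$, it is an automorphic form on $\HH^\times\backslash\widehat\HH^\times/\widehat\Q^\times$. Its translates by $G$ span the dual of $V$, which is $V$ since every element of $G$ is conjugate to its inverse. If $\alpha$ generates $t\varpi\widehat\Om$, then $\varphi(t\varpi)=\lambda(t_p^{-1}\alpha v)$. Hence the period
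\[
\int_{F^\times\widehat\Q^\times\backslash\widehat F^\times}\varphi(t\varpi)\Psi_\xi(t)\,dt
\]
is a positive multiple of $\lambda(e_\xi\Theta v)$. So the component of $\varphi$ in some irreducible automorphic representation $\pi'$ has non-zero period.

This $\pi'$ is unramified outside $2p$ and contains $V$. It is not a character, since $e_\psi V\ne0$. Its component at $2$ has an $\Om_2^\times$-fixed vector, so it is an unramified character $\theta$ of the reduced norm. The period is equivariant for $F_2^\times$, which forces $\theta(2)=\xi(\sqrt{-2})$. Let $\pi$ be the Jacquet--Langlands transfer of $\pi'$. Then $\pi_2$ is the Steinberg representation twisted by $\theta$, which gives (2). Finally, Waldspurger's theorem \cite[Th\'eor\`eme 2]{Wal} says that a toric period can be non-zero on $\pi'$ only if the corresponding central value is non-zero. This gives (3).
\end{proof}

We need the following case of Nekov\'a\v r's theorem \cite[Theorems A and A$'$]{Nek}. It has no coprimality conditions on the level, the discriminant and the conductor.

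\begin{thm}\label{thm:nek}
Let $f'$ be a newform of weight $2$ and trivial Nebentypus without complex multiplication, and let $\Psi$ be a ring class character of $F$. If $L(f'/F,\Psi,1)\ne0$, then neither $\Psi$ nor $\Psi^{-1}$ occurs in $A_{f'}(\Qb)\otimes_{\Z[a_n(f')]}\Qb$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:cartan}]
Let $Y$ be the compactified coarse moduli space of elliptic curves with a subgroup of order $2$ and a basis of the $p$-torsion up to scalars. It is smooth and proper over $\Z[1/2p]$ (see \cite{KM}). The group $G$ acts on the right, with quotient $X_0(2)$, and permutes the two geometric components transitively. The Atkin--Lehner involution $w$ at $2$ and the Hecke operators $T_n$, for $p\nmid n$, are defined by carrying the basis along the isogenies. They commute with $G$. By the definition of $\overline r$ and Lemma~\ref{lem:char}, the point $P=(E,\langle(0,0)\rangle,\iota)$ satisfies
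\begin{equation}\label{eq:P}
{}^\sigma P=w^{i(\sigma)}(P)\cdot\vartheta(\sigma)\sqrt{-2}^{\,i(\sigma)}\qquad\text{for }\sigma\in\Gal_F .
\end{equation}

Suppose that a prime $q$ divides $c$, so that $q\nmid\#G$. Choose the embedding in $\Qb_q$ so that $a^2\equiv b\sqrt d$. Over $\Q_q^{\rm ur}$ the curve $E$ is a Tate curve $\mathbb G_m/z_0^{p\Z}$ with $0\ne z_0\in q\Z_q^{\rm ur}$. The point $(0,0)$ has non-singular reduction, so it generates $\mu_2$. Write $\iota$ in terms of the basis $(\zeta_p,z_0)$, and replace $z_0$ by a variable $z$. This gives a family $P(z)$ with $P(z_0)=P$, and $z$ is a formal parameter along the cusp $\kappa=P(0)$. For $\zeta^p=1$ we have $P(\zeta z)=P(z)u_\zeta$, where the $u_\zeta$ form a subgroup $U\subset G$ of order $p$. Apply Proposition~\ref{prop:form} to the character $\psi(u_\zeta)=\zeta$.

By part (2) of that proposition, we may view $V$ as a subspace of $H^0(Y_{\Qb_q},\Omega^1)$. On it $T_n$ acts by $a_n(f')$, and $w$ acts by $-a_2(f')=-\xi(\sqrt{-2})$. Let $V_0$ be the lattice of integral differentials in $V$. Its reduction is $\overline V$, and it embeds in $H^0(Y_{\overline\F_q},\Omega^1)$. Expand differentials at $\kappa$ as $\omega=\sum_{n\ge1} b_n(\omega)z^n\,dz/z$. The usual computation on the Tate curve gives
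\[
b_n(u_\zeta\omega)=\zeta^nb_n(\omega),\qquad b_1(T_n\omega)=b_n(x_n\omega)\quad(p\nmid n),
\]
where $x_n\in G$ is the change of basis $(\zeta_p,z)\mapsto(\zeta_p,z^n)$.

We claim that $b_1$ is non-zero on $\overline V$. Otherwise, by the second formula, $b_n$ vanishes on $\overline V$ whenever $p\nmid n$. By the first formula, $U$ then acts trivially on the restriction of $\overline V$ to the component containing $\kappa$. So does the simple group $\PSL_2(\F_p)$. As $q\nmid\#G$, these restrictions descend to regular differentials on $X_0(2)$, which has genus zero. They are therefore zero, and translating by $G$ gives $\overline V=0$. This contradiction proves the claim.

Now $b_1=b_1\circ e_\psi$, and $\dim e_\psi\overline V\le1$ by the uniqueness of Whittaker models for $G$. So $b_1$ is injective on $e_\psi\overline V$. By part (1) of Proposition~\ref{prop:form}, there is $\omega\in e_\xi V_0$ with $b_1(\omega)$ a unit. Since $q$ is odd, the first term dominates in
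\begin{equation}\label{eq:int}
\int_\kappa^P\omega=\sum_{n\ge1}b_n(\omega)\frac{z_0^n}{n},
\end{equation}
and the integral is non-zero.

On the other hand, let $J=\operatorname{Pic}^0(Y)$. The integral is the value of $\omega$ on the $q$-adic logarithm of $[P-\kappa]\in J(\Qb)\otimes\Qb$. So it depends only on the component $Z$ of this class on which $w$, $C$ and the $T_\ell$ with $\ell\nmid2p$ have the same eigenvalues as on $\omega$. By the Manin--Drinfeld theorem, the class does not change if $\kappa$ is replaced by another cusp of the same component. Hence \eqref{eq:P} gives, for $\sigma\in\Gal_F$,
\[
{}^\sigma Z=\left(-\xi(\sqrt{-2})\right)^{i(\sigma)}\xi(\vartheta(\sigma))\,\xi(\sqrt{-2})^{i(\sigma)}Z=\eta(\sigma)\,\xi(\vartheta(\sigma))\,Z .
\]
By the Eichler--Shimura relation and Faltings' theorem, the $f'$-part of $J$ is isogenous over $\Q$ to a power of $A_{f'}$. The form $f'$ has no complex multiplication, being Steinberg at $2$. Theorem~\ref{thm:nek} gives $Z=0$, so \eqref{eq:int} vanishes. This contradiction shows that $c=\pm1$.
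\end{proof}

\begin{remark}\label{rem:limit}
For the other classes of $d$ the character $\eta$ is non-trivial at the prime above $2$. If it is ramified there, the periods in Proposition~\ref{prop:form} vanish. If it is unramified, they produce forms with the opposite eigenvalue of $w$, and $\eta$ cancels from the formula for ${}^\sigma Z$. In both cases the argument gives nothing. For odd discriminants, the non-vanishing theorem of \cite{LF2} needs only $p\gg d^{1/4}(\log d)^3$. That range is asymptotically better than ours, but its constant is not specified.
\end{remark}

\section{Applications and examples}\label{sec:examples}

\subsection{The case of a general $d$}

\begin{thm}\label{thm:main}
Let $d>1$ be square-free and unobstructed. There is an effective constant $M_d$, with $\log M_d\ll d^2(\log d)^2$, such that \eqref{eq:main} has no non-trivial primitive solutions for any prime $p>M_d$, provided that
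\[
p\equiv1,3\pmod 8,\quad\text{or}\quad d\equiv1\pmod 8,\quad\text{or}\quad d\equiv14\pmod{16}.
\]
The obstructed values of $d$ have density zero.
\end{thm}

\begin{proof}
Take $M_d$ as in Section~\ref{sec:survive}. A non-trivial primitive solution has $|c|>1$, so $j(E)$ is not integral. By Theorem~\ref{thm:survive} and Lemma~\ref{lem:CM}, $\overline r(\Gal_F)$ is a Cartan subgroup, and the image of $\overline r$ normalizes it. If $p\equiv1,3\pmod8$, this contradicts Theorem~\ref{thm:LF}. Otherwise it contradicts Theorem~\ref{thm:cartan}, whose inequalities hold because $h\le d^2$.

Almost all integers have a prime factor $\ell\equiv5\pmod8$ and a prime factor $\ell'\equiv3\pmod4$. Suppose that $d$ does. The group $\F_\ell^\times/\F_\ell^{\times4}$ is cyclic of order $4$, generated by $2$. So \eqref{eq:O2} has no solution modulo $\ell$. Suppose that $x^4-dy^2=\pm2^k$ with $k\ge0$. Reducing modulo $\ell$ shows that $k$ is even. Reducing modulo $\ell'$ then shows that the sign is $+$, and modulo $\ell$ again that $4\mid k$. With $u=2^{k/4}$, the point
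\[
(dx^2/u^2,\ d^2xy/u^3)
\]
has infinite order on $Y^2=X^3-d^2X$.

For a solution of \eqref{eq:O1} this point is integral. Chan \cite{Cha} proved that these curves, for square-free $d\le T$, have $O(T(\log T)^{-1/4+\epsilon})$ non-torsion integral points in total. For a solution of \eqref{eq:O3}, $d$ is a congruent number with $d\equiv1\pmod8$. Smith \cite{Smi} proved that the congruent numbers in the classes $1,2,3$ modulo $8$ have density zero.
\end{proof}

The classes $1\pmod8$ and $14\pmod{16}$ contain $1/6$ and $1/12$ of the square-free integers. This gives the proportion $1/4$ stated in the introduction.

\subsection{The case $d=2\ell$}
The first member of this family is $d=14$, one of the values left open in \cite{PV2}.

\begin{thm}\label{thm:2l}
Let $\ell\equiv7\pmod 8$ be a prime. The equation $x^4-2\ell y^2=z^p$ has no non-trivial primitive solutions for any prime $p>M_{2\ell}$.
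\end{thm}

\begin{proof}
As $2\ell\equiv14\pmod{16}$, we only need that \eqref{eq:O1} has no positive solution. This is classical, and we recall a proof. The sign $-$ is impossible modulo $\ell$. If $x^4-1=2\ell y^2$, then $x>1$ is odd and $\ell\nmid x^2+1$. So $x^2+1$ is twice a square, and one of $(x\pm1)/2$ is a square.

Write $(1+\sqrt2)^n=Q_n+P_n\sqrt2$. Then $x=Q_{2n+1}$ with $n\ge1$, and the numbers $(x\pm1)/2$ are $Q_nQ_{n+1}$ and $2P_nP_{n+1}$ in some order. By Fermat's descent for $u^4-2v^2=\pm1$, no $Q_j$ with $j\ge2$ is a square. As $Q_n$ and $Q_{n+1}$ are coprime, their product is not a square. So $2P_nP_{n+1}$ is one. Let $2j$ be the even number among $n$ and $n+1$. By coprimality $2P_{2j}=4P_jQ_j$ is a square, and then so is $Q_j$. Hence $j=1$. For $n=2$ we have $2P_2P_3=20$, which is not a square. For $n=1$ we get $x=7$ and $\ell=3$, which is excluded.
\end{proof}

\subsection{The case $d=129$}

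\begin{thm}\label{thm:129}
The equation $x^4-129y^2=z^p$ has no non-trivial primitive solutions for any prime $p>43$.
\end{thm}

\begin{proof}
For $p\equiv1,3\pmod8$ this is \cite[Theorem 5.5]{PV2}. Let $p\equiv5,7\pmod8$, and let $(a,b,c)$ be a non-trivial primitive solution. The proof of that theorem shows that $\overline\rho_f$ is absolutely irreducible for $p>17$. For $p>43$ it also discards every possible newform $g$, except four with complex multiplication by $F$. By Lemma~\ref{lem:CM}, $\overline r(\Gal_F)$ is a non-split Cartan subgroup.

Here $m=3\cdot43$ and $h=2\cdot42=84$. For $p\ge47$ we have
\[
p^2>516=4m,\qquad (p+1)(p+3)\ge2400>2016=24h .
\]
So $c=\pm1$ by Theorem~\ref{thm:cartan}. The value $-1$ is impossible modulo $3$. The value $1$ would make $129$ a congruent number. By Genocchi's classical theorem, a product of two distinct primes congruent to $3$ modulo $8$ is not one.
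\end{proof}

\begin{thebibliography}{GPV}

\bibitem[Cha]{Cha} S. Chan, \emph{The average number of integral points on the congruent number curves}, arXiv:2112.01615.

\bibitem[DG]{DG} H. Darmon and A. Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. 27 (1995).

\bibitem[DJ]{DJ} L. Dieulefait and J. Jim\'enez Urroz, \emph{Solving Fermat-type equations via modular $\Q$-curves over polyquadratic fields}, J. Reine Angew. Math. 633 (2009).

\bibitem[DM]{DM} H. Darmon and L. Merel, \emph{Winding quotients and some variants of Fermat's last theorem}, J. Reine Angew. Math. 490 (1997).

\bibitem[Elk]{Elk} N. Elkies, \emph{On elliptic $K$-curves}, in Modular curves and abelian varieties, Progr. Math. 224, Birkh\"auser, 2004.

\bibitem[Ell]{Ell} J. Ellenberg, \emph{Galois representations attached to $\Q$-curves and the generalized Fermat equation $A^4+B^2=C^p$}, Amer. J. Math. 126 (2004).

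\bibitem[GPV]{GPV} F. Golfieri Madriaga, A. Pacetti and L. Villagra Torcomian, \emph{On endomorphism algebras of ${\rm GL}_2$-type abelian varieties and Diophantine applications}, arXiv:2211.16334.

\bibitem[Gro]{Gro} B. Gross, \emph{Heights and the special values of $L$-series}, in Number theory (Montreal, 1985), CMS Conf. Proc. 7, 1987.

\bibitem[KM]{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. 108, 1985.

\bibitem[Kra]{Kra} A. Kraus, \emph{Majorations effectives pour l'\'equation de Fermat g\'en\'eralis\'ee}, Canad. J. Math. 49 (1997).

\bibitem[LF1]{LF1} S. Le Fourn, \emph{Surjectivity of Galois representations associated with quadratic $\Q$-curves}, Math. Ann. 365 (2016); arXiv:1212.4713.

\bibitem[LF2]{LF2} S. Le Fourn, \emph{Nonvanishing of central values of $L$-functions of newforms in $S_2(\Gamma_0(dp^2))$ twisted by quadratic characters}, Canad. Math. Bull. 60 (2017); arXiv:1506.08723.

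\bibitem[Nek]{Nek} J. Nekov\'a\v r, \emph{Level raising and anticyclotomic Selmer groups for Hilbert modular forms of weight two}, Canad. J. Math. 64 (2012).

\bibitem[PV1]{PV1} A. Pacetti and L. Villagra Torcomian, \emph{$\Q$-curves, Hecke characters and some Diophantine equations}, arXiv:2007.11486.

\bibitem[PV2]{PV2} A. Pacetti and L. Villagra Torcomian, \emph{$\Q$-curves, Hecke characters and some Diophantine equations II}, arXiv:2103.06965.

\bibitem[Rib]{Rib} K. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, in Modular functions of one variable V, Lecture Notes in Math. 601, 1977.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).

\bibitem[Smi]{Smi} A. Smith, \emph{$2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture}, arXiv:1702.02325.

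\bibitem[Stu]{Stu} E. Studnia, \emph{Congruences modulo $23$ to $y^2=x^3-23$ are trivial}, arXiv:2507.20801.

\bibitem[Wal]{Wal} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. 54 (1985).

\end{thebibliography}

\end{document}
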